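\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Fact}[Theorem]{Fact}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Linearly reductive McKay correspondence]{A short proof of the linearly reductive McKay correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Liedtke's bijection between finite linearly reductive subgroup schemes of $\SL_2$ and affine Dynkin diagrams. It works in every characteristic and uses neither lifting to characteristic zero nor a classification of subgroups.

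The main step is a direct argument that two subgroup schemes with the same McKay graph are conjugate.
\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{The classical correspondence}
The finite subgroups of $\SL_2(\CC)$ have been known since Klein \cite{Klein}. McKay \cite{McKay} attached to each of them a graph, which records how the simple representations decompose when they are tensored with $\CC^2$. He observed that this matches the non-trivial subgroups, taken up to conjugation, with the simply-laced affine Dynkin diagrams.

\subsection{Positive characteristic}
In characteristic $p>0$, groups of order prime to $p$ miss infinitely many diagrams. Liedtke \cite[Theorem 1.1]{Liedtke} showed that the remedy is to work with finite group schemes that are \emph{linearly reductive}, meaning that all their representations are semi-simple.

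\begin{Theorem}[Liedtke]
\label{thm: main}
Over an algebraically closed field $k$ of characteristic $p\geq0$, the McKay graph defines a bijection from the set of conjugacy classes of non-trivial finite linearly reductive subgroup schemes of $\SL_{2,k}$ onto the following set of diagrams:
$$
\begin{array}{ll}
\widehat{A}_n,\ \widehat{D}_n,\ \widehat{E}_6,\ \widehat{E}_7,\ \widehat{E}_8 \qquad & \text{for } p=0 \text{ and } p\geq7,\\
\widehat{A}_n,\ \widehat{D}_n,\ \widehat{E}_6,\ \widehat{E}_7 & \text{for } p=5,\\
\widehat{A}_n,\ \widehat{D}_n & \text{for } p=3,\\
\widehat{A}_n & \text{for } p=2.
\end{array}
$$
Here, $n\geq1$ for $\widehat{A}_n$ and $n\geq4$ for $\widehat{D}_n$.
\end{Theorem}

This article gives a new proof of this theorem. We do not revisit the results of \cite{Liedtke} on resolutions of quotient singularities. For motivic and cohomological correspondences in all dimensions, see the recent work of Satriano and Usatine \cite{SU}.

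\subsection{The known proof}
The proof in \cite{Liedtke} has two parts.
\begin{enumerate}
\item The group scheme and its representations are lifted to characteristic zero, using Nagata's structure theorem and \cite{LMM}. McKay's theorem over $\CC$ then identifies the graph.
\item Bijectivity is read off from Hashimoto's classification \cite{Hashimoto}. This rests on the theorem that connected linearly reductive group schemes in positive characteristic are diagonalisable, and on the analogue of Klein's classification for groups of order prime to $p$.
\end{enumerate}
For finite groups, there is a well-known direct explanation of why affine Dynkin diagrams appear, see \cite{AR, HPR, Steinberg, Xiong}. It can be adapted to replace (1), but this leaves (2) in place. At the end of \cite[Section 3]{Liedtke}, Liedtke suggests that a proof free of both lifting and classification lists should exist.

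\subsection{A direct proof}
We give such a proof. It consists of three steps.
\begin{enumerate}
\item One trace identity shows that the McKay graph has no loops and that $p$ divides the dimension of no simple representation. This accounts for all restrictions on $p$.
\item If $G$ and $G'$ have the same graph, with simple representations $W_i$ and $W_i'$, then the edges define four commuting operators on $\bigoplus_iW_i\otimes W_i'$. They make this space a module over the coordinate ring of $\SL_{2,k}$. Counting dimensions, we find a point $s$ with $Gs=sG'$.
\item For each permitted diagram, we write down one example. Counting identifies its graph, so no character table is needed.
\end{enumerate}
The second step replaces the classification. It treats the exceptional diagrams like the others, and non-reduced group schemes like reduced ones. Besides the theorems of Schur, Maschke, and Wedderburn, we quote only two textbook facts, which are stated in Section \ref{sec: prelim}. The case $k=\CC$ is proved along with the rest.

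\subsection{Related work}
In characteristic zero, the maps attached to edges in Sections \ref{sec: graph} and \ref{sec: conjugacy}, their symplectic pairing, and relations like the one in Lemma \ref{lem: complete} are familiar from the theory of preprojective algebras, see Crawley-Boevey and Holland \cite{CBH} and \cite[Lecture 4]{CB}.

The closest precedent for step (2) is due to Etingof and Ostrik \cite{EO}. Over $\CC$, they classify semi-simple module categories over the representations of quantum $\SL_2$ by graphs with pairings, and they show that a tree carries at most one such structure for a given value of the quantum parameter. Our rescaling along edges follows that idea. That the entries of a $2\times2$ matrix preserving a symplectic form on both sides must commute is known from the theory of quantum groups, see Dubois-Violette and Launer \cite{DVL}. What we add is the module in step (2) and the dimension count, which give conjugacy in any characteristic without a reconstruction theorem.

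\subsection{Organisation of this article}
\begin{enumerate}
\item[-] Section \ref{sec: prelim} fixes notation and states the quoted facts.
\item[-] Section \ref{sec: graph} shows that the McKay graph is one of the listed diagrams.
\item[-] Section \ref{sec: conjugacy} shows that it determines the subgroup scheme.
\item[-] Section \ref{sec: correspondence} gives the examples and concludes the proof.
\end{enumerate}

\section{Group schemes and Dynkin diagrams}
\label{sec: prelim}

In this section, we collect the standard material that we need. Throughout, $k$ is algebraically closed of characteristic $p\geq0$.

\subsection{Linearly reductive group schemes}
Let $V=k^2$, with standard basis $x,y$ and with the alternating form $\omega$ given by $\omega(x,y)=1$. Let $G\subset\SL_{2,k}=\SL(V)$ be a finite linearly reductive subgroup scheme, and let $|G|:=\dim_k\OO(G)$ be its length. Formulas involving elements of a group scheme refer to points with values in arbitrary $k$-algebras.

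Let $\{W_i\}_i$ be the simple representations of $G$ up to isomorphism, with $W_0$ trivial, and put $d_i:=\dim_kW_i$. Representations of $G$ are modules over the dual algebra $\OO(G)^*$, which is therefore semi-simple. By Wedderburn's theorem,
\begin{equation}
\label{eq: length}
|G|\,=\,\sum_i d_i^2.
\end{equation}

\subsection{Two textbook facts}
The first is a statement about graphs, see \cite[Theorems 4.3 and 4.8]{Kac}.

\begin{Fact}
\label{fact: graphs}
Consider a finite connected graph without loops, with $a_{ij}$ edges between the vertices $i$ and $j$. Suppose that positive integers $d_i$ satisfy $2d_i=\sum_ja_{ij}d_j$ for all $i$. Then the graph is one of the following affine Dynkin diagrams, and $(d_i)$ is an integer multiple of its vector of \emph{marks} $(m_i)$.
$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l|c}
\text{diagram} & \text{marks} & \sum_i m_i^2\\ \hline
\widehat{A}_n,\ n\geq1 & 1,\dots,1 & n+1\\
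\widehat{D}_n,\ n\geq4 & 1,1,1,1,2,\dots,2 & 4n-8\\
\widehat{E}_6 & 1,1,1,2,2,2,3 & 24\\
\widehat{E}_7 & 1,1,2,2,2,3,3,4 & 48\\
\widehat{E}_8 & 1,2,2,3,3,4,4,5,6 & 120
\end{array}
$$
Only $\widehat{A}_1$ has a multiple edge.
\end{Fact}

Thus, the diagrams listed in Theorem \ref{thm: main} are exactly those whose marks are all non-zero in $k$.

The second fact, see \cite[Section 6.4]{CM}, is used only to construct three examples.

\begin{Fact}
\label{fact: presentations}
For $r=3,4,5$, the group $\langle \sigma,\tau\mid \sigma^2=(\sigma\tau)^3=\tau^r=1\rangle$ is isomorphic to $\mathfrak{A}_4$, $\mathfrak{S}_4$, $\mathfrak{A}_5$, respectively.
\end{Fact}

\section{The McKay graph}
\label{sec: graph}

In this section, we introduce a pairing on the edges of the McKay graph and use it to determine which graphs can occur.

\subsection{A pairing on edges}
Let $a_{ij}$ be the multiplicity of $W_i$ in $V\otimes W_j$. This is the dimension of
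$$
H_{ij}\,:=\,\Hom_G(V\otimes W_j,\,W_i).
$$
For $\varphi\in H_{ij}$ and $v\in V$, we write $\varphi(v):W_j\to W_i$ for the linear map $z\mapsto\varphi(v\otimes z)$. The tensor $x\otimes y-y\otimes x$ is invariant and non-degenerate, so it gives an isomorphism
$$
H_{ij}\,\to\,\Hom_G(W_j,\,V\otimes W_i),\qquad \varphi\,\mapsto\,\varphi^\sharp,
$$
where $\varphi^\sharp(z):=x\otimes\varphi(y)z-y\otimes\varphi(x)z$. For $\varphi\in H_{ij}$ and $\psi\in H_{jl}$, we set
$$
\varphi\wedge\psi\,:=\,\varphi\circ\psi^\sharp\,=\,\varphi(x)\psi(y)-\varphi(y)\psi(x)\,\in\,\Hom_G(W_l,W_i).
$$
By Schur's lemma, this is zero if $l\neq i$ and a scalar if $l=i$. The pairing $\wedge:H_{ij}\times H_{ji}\to k$ is perfect, since it composes maps from the semi-simple representation $V\otimes W_j$ to $W_i$ with maps in the other direction.

In particular, $a_{ij}=a_{ji}$. The \emph{McKay graph} $\widehat{\Gamma}(G)$ has a vertex $i$ for each $W_i$, and $a_{ij}$ edges between $i$ and $j$. Up to isomorphism, it depends only on the conjugacy class of $G$.

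For $\varphi\in H_{ij}$ and $\psi\in H_{ji}$, taking traces gives the following identity in $k$:
\begin{equation}
\label{eq: trace}
d_i\,(\varphi\wedge\psi)\,=\,\tr\bigl(\varphi(x)\psi(y)\bigr)-\tr\bigl(\varphi(y)\psi(x)\bigr)\,=\,-d_j\,(\psi\wedge\varphi).
\end{equation}

\subsection{The shape of the graph}

\begin{Proposition}
\label{prop: graph}
If $G$ is non-trivial, then $\widehat{\Gamma}(G)$ is an affine Dynkin diagram as in Fact \ref{fact: graphs}. Its marks are the $d_i$, and they are non-zero in $k$.
\end{Proposition}

\begin{proof}
The algebra $\OO(G)$ is generated by the matrix entries, so the regular representation is a quotient of a sum of tensor powers of $V$. Hence every $W_i$ occurs in a tensor power of $V$, and the graph is connected. Computing the dimension of $V\otimes W_i$ gives $2d_i=\sum_ja_{ij}d_j$.

If $i$ and $j$ are adjacent, we can choose $\varphi\wedge\psi\neq0$ in \eqref{eq: trace}. So if $d_i$ is non-zero in $k$, then so is $d_j$. Since $d_0=1$, all $d_i$ are non-zero in $k$.

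For $i=j$ and $\varphi=\psi$, the middle term of \eqref{eq: trace} vanishes. So the perfect pairing on $H_{ii}$ is alternating, and $a_{ii}$ is even. If $a_{ii}\geq2$, then $2d_i=\sum_ja_{ij}d_j$ shows that $i$ has no other neighbour. It is then the only vertex, and $|G|=1$ by \eqref{eq: length}, contrary to assumption.

Thus there are no loops, and Fact \ref{fact: graphs} applies. From $d_0=1$ we get $d_i=m_i$ for all $i$.
\end{proof}

\section{The graph determines the group scheme}
\label{sec: conjugacy}

In this section, we prove that $G\mapsto\widehat{\Gamma}(G)$ is injective on conjugacy classes.

\subsection{A relation at each vertex}
Assume that $\widehat{\Gamma}(G)$ has no multiple edges, and write $i\sim j$ for adjacency. For every ordered pair $i\sim j$, choose a non-zero $\varphi_{ij}\in H_{ij}$ and set
$$
\lambda_{ij}\,:=\,\varphi_{ij}\wedge\varphi_{ji}\,\in\,k^\times.
$$

\begin{Lemma}
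\label{lem: complete}
For every vertex $i$ and all $v,w\in V$, we have
$$
\sum_{j\sim i}\lambda_{ji}^{-1}\,\varphi_{ij}(v)\,\varphi_{ji}(w)\,=\,-\omega(v,w)\,\id_{W_i}.
$$
\end{Lemma}

\begin{proof}
Since $\varphi_{ji}\circ\varphi_{ij}^\sharp=\lambda_{ji}$, the map $\lambda_{ji}^{-1}\varphi_{ij}^\sharp\circ\varphi_{ji}$ is the projection of $V\otimes W_i$ onto its summand $W_j$. These projections add up to the identity. So for $z\in W_i$,
$$
\sum_{j\sim i}\lambda_{ji}^{-1}\,\varphi_{ij}^\sharp\bigl(\varphi_{ji}(w)z\bigr)\,=\,w\otimes z.
$$
Now apply $\omega(-,v)\otimes\id$. This turns $\varphi_{ij}^\sharp$ into $\varphi_{ij}(v)$, because $\omega(x,v)y-\omega(y,v)x=v$.
\end{proof}

\subsection{A conjugating matrix}

\begin{Proposition}
\label{prop: conjugate}
Let $G,G'\subset\SL_{2,k}$ be non-trivial finite linearly reductive subgroup schemes with isomorphic McKay graphs. Then $G=sG's^{-1}$ for some $s\in\SL_2(k)$.
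\end{Proposition}

\begin{proof}
We identify the two graphs and use primes for the objects attached to $G'$. By Proposition \ref{prop: graph} and \eqref{eq: length}, we have $d_i=d_i'$ and $|G|=|G'|$. If the graph is $\widehat{A}_1$, then $V$ is the sum of two copies of one character, and both group schemes equal the centre $\bmu_2$. So we may assume that there are no multiple edges.

By \eqref{eq: trace}, we have $\lambda_{ij}/\lambda_{ji}=-d_j/d_i=\lambda'_{ij}/\lambda'_{ji}$. After rescaling one of the two maps $\varphi'_{ij},\varphi'_{ji}$ on each edge, we may therefore assume
\begin{equation}
\label{eq: normalise}
\lambda_{ij}\lambda'_{ji}\,=\,\lambda_{ji}\lambda'_{ij}\,=\,-1.
\end{equation}
We define a representation $M$ of $G\times G'$ and, for $v,w\in V$, operators on it:
$$
M\,:=\,\bigoplus_i\,W_i\otimes W_i',\qquad
u(v,w)\,:=\,\sum_{i\sim j}\varphi_{ij}(v)\otimes\varphi'_{ij}(w)\,\in\,\End_k(M).
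$$
The last sum runs over ordered pairs. By \eqref{eq: length}, $M$ has dimension $|G|$.

\smallskip
\emph{Step 1: $M$ is a module over $\OO(\SL_{2,k})$.}
We compute
\begin{align*}
u(x,v)u(y,w)-u(y,v)u(x,w)
&=\sum_{i\sim j\sim l}(\varphi_{ij}\wedge\varphi_{jl})\otimes\varphi'_{ij}(v)\varphi'_{jl}(w)\\
&=\sum_i\id_{W_i}\otimes\sum_{j\sim i}\lambda_{ij}\,\varphi'_{ij}(v)\varphi'_{ji}(w)\\
&=\omega(v,w)\,\id_M.
\end{align*}
The second equality is Schur's lemma, and the third follows from \eqref{eq: normalise} and Lemma \ref{lem: complete} for $G'$. Since \eqref{eq: normalise} is symmetric in $G$ and $G'$, we also have
$$
u(v,x)u(w,y)-u(v,y)u(w,x)\,=\,\omega(v,w)\,\id_M.
$$
Put $\alpha=u(x,x)$, $\beta=u(x,y)$, $\gamma=u(y,x)$, and $\delta=u(y,y)$. For $v,w\in\{x,y\}$, the first identity gives
$$
\alpha\gamma=\gamma\alpha,\qquad \beta\delta=\delta\beta,\qquad \alpha\delta-\gamma\beta=1,\qquad \delta\alpha-\beta\gamma=1,
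$$
and the second gives
$$
\alpha\beta=\beta\alpha,\qquad \gamma\delta=\delta\gamma,\qquad \alpha\delta-\beta\gamma=1.
$$
Hence also $\beta\gamma=\gamma\beta$ and $\alpha\delta=\delta\alpha$, so the four operators commute.

Consider the functions $f_{v,w}(s):=\omega(v,sw)$ on $\SL_{2,k}$. For $v,w\in\{x,y\}$, they are the four matrix entries up to sign, and the equation $\det s=1$ reads $f_{x,x}f_{y,y}-f_{x,y}f_{y,x}=1$. We thus obtain a homomorphism of $k$-algebras
$$
\theta\,:\,\OO(\SL_{2,k})\,\to\,\End_k(M),\qquad f_{v,w}\,\mapsto\, u(v,w).
$$

\smallskip
\emph{Step 2: counting dimensions.}
Let $G\times G'$ act on $\SL_{2,k}$ by $(g,h)\cdot s=gsh^{-1}$. Then $\theta$ is equivariant, because
$$
f_{v,w}(g^{-1}sh)=f_{gv,hw}(s)\quad\text{and}\quad (g,h)\,u(v,w)\,(g,h)^{-1}=u(gv,hw).
$$
As $d_0'=d_0=1$, the summand $W_0\otimes W_0'$ is a $(G\times G')$-stable line in $M$. Its annihilator in $\OO(\SL_{2,k})$ is therefore a proper, stable ideal of codimension at most $\dim_kM=|G|$. This ideal defines a non-empty closed subscheme $Z\subset\SL_{2,k}$ of length at most $|G|$, which is stable under left multiplication by $G$ and right multiplication by $G'$.

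Choose $s\in Z(k)$. Then $Gs$ and $sG'$ are closed subschemes of $Z$, and both have length $|G|$. Hence $Gs=Z=sG'$.
\end{proof}

\section{McKay correspondence}
\label{sec: correspondence}

In this section, we realise the permitted diagrams and prove Theorem \ref{thm: main}.

\subsection{Examples}

\begin{Proposition}
\label{prop: existence}
Every diagram in Fact \ref{fact: graphs} whose marks are all non-zero in $k$ is the McKay graph of a finite linearly reductive subgroup scheme of $\SL_{2,k}$.
\end{Proposition}

\begin{proof}
By Proposition \ref{prop: graph}, \eqref{eq: length}, and the table, the graph of $G$ is determined by its letter and by $|G|$. We embed $\bmu_m$ into $\SL_{2,k}$ by $t\mapsto\mathrm{diag}(t,t^{-1})$ and set
$$
\sigma\,:=\,\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
$$

\emph{Type $\widehat{A}_n$.} Every representation of $\bmu_{n+1}$ is a direct sum of characters. So this group scheme is linearly reductive, all marks are $1$, and the graph is $\widehat{A}_n$.

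\smallskip
\emph{Type $\widehat{D}_n$, where $p\neq2$.} Let $T:=\bmu_{2n-4}$. Since $\sigma$ normalises $T$ and $\sigma^2=-1\in T(k)$, the union $G:=T\sqcup\sigma T$ is a subgroup scheme of length $4n-8$. If $\pi$ is a $T$-equivariant projection onto a $G$-subrepresentation, then $\frac12(\pi+\sigma\pi\sigma^{-1})$ is a $G$-equivariant one. So $G$ is linearly reductive.

Every simple representation is spanned by a $T$-eigenvector $z$ and by $\sigma z$. Moreover, $V$ is simple, since $\sigma$ exchanges its only two $T$-stable lines. So the largest mark is $2$, and the graph is $\widehat{D}_n$.

\smallskip
\emph{Type $\widehat{E}_{r+3}$, where $r\in\{3,4,5\}$ and $6r\neq0$ in $k$.} Choose $\zeta\in k^\times$ of order $2r$, and let $G\subset\SL_2(k)$ be generated by $\sigma$ and
$$
\tau\,:=\,\begin{pmatrix}\zeta&1\\0&\zeta^{-1}\end{pmatrix}.
$$
The matrix $\sigma\tau$ has trace $1$, and $\tau$ has the distinct eigenvalues $\zeta^{\pm1}$. Hence
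$$
\sigma^2\,=\,(\sigma\tau)^3\,=\,\tau^r\,=\,-1,
$$
and $\sigma,\sigma\tau,\tau$ have orders $2,3,r$ in $G/\{\pm1\}$. By Fact \ref{fact: presentations}, the group $G/\{\pm1\}$ is a quotient of $\mathfrak{A}_4$, $\mathfrak{S}_4$, $\mathfrak{A}_5$, respectively. No proper quotient has elements of all three orders. So $|G|=24,48,120$, respectively, and $G$ is linearly reductive by Maschke's theorem.

By the displayed relations, a homomorphism $\chi:G\to k^\times$ satisfies $\chi(\sigma)=\chi(\tau)^{-3}$ and $\chi(\tau)^r=\chi(\sigma)^{-2}=\chi(\tau)^6$. So at most $6-r\leq3$ marks are equal to $1$. Since $|G|\geq24$, this excludes the types $\widehat{A}$ and $\widehat{D}$, and the graph is $\widehat{E}_{r+3}$.
\end{proof}

\subsection{The bijection}

\begin{proof}[Proof of Theorem \ref{thm: main}]
The listed diagrams are those whose marks are all non-zero in $k$. By Proposition \ref{prop: graph}, the assignment $G\mapsto\widehat{\Gamma}(G)$ maps conjugacy classes to this list. It is injective by Proposition \ref{prop: conjugate} and surjective by Proposition \ref{prop: existence}.
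\end{proof}

\end{document}
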